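\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Wu}{\mathcal{W}}
\newcommand{\St}{\mathcal{V}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{\textbf{Polar Actions up to Dimension Seven}}
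\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An isometric action of a compact Lie group $G$ on a Riemannian manifold $M$ is \textit{polar} when some complete immersed submanifold, a \textit{section}, crosses all orbits perpendicularly. We then also call the metric polar. The best known examples are the isotropy actions of symmetric spaces and the actions of cohomogeneity one. If $G$ is connected and $M$ is simply connected, the orbit space is isometric to a \textit{chamber} $C$ of the section. This is a manifold with corners, and Grove and Ziller \cite{GZ2} proved that $M$ can be rebuilt from $C$ and its marking by isotropy groups. To classify such actions one has to find the markings that occur and to recognize the resulting manifolds.

Hoelscher \cite{Ho} did this in cohomogeneity one up to dimension seven. For cohomogeneity at least two, Gozzi \cite{Go1} reached dimension five. He described the actions by equivariant surgeries and determined those with non-negative curvature. Beyond dimension five, the results known to us without assumptions on the metric concern tori. They include Oh's work on $T^4$-actions in dimension six \cite{Oh}, the classification of locally standard actions \cite{KK}, and the characterization of torus actions that admit a polar metric \cite{CT}.

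We extend Gozzi's classification to dimensions six and seven, for all groups. The dimension of $M$ in fact plays no role. Throughout, $G$ is compact and connected and acts almost effectively, and we do not distinguish actions with the same effective version. Our hypothesis is:
\begin{equation}\tag{$*$}\label{star}
\begin{array}{c}
\text{the principal orbits have dimension at most five,}\\
\text{or the semisimple part of $G$ has rank at most one.}
\end{array}
\end{equation}
It holds for every action of cohomogeneity at least two in dimension at most seven, and for torus actions in all dimensions. Most of the actions that appear come from the following variant of the moment-angle construction \cite{DJ}.

\smallskip
\noindent\textbf{Main Example.}
Let $C$ be a compact manifold with corners, and let $V_a$ be finitely many Euclidean spaces of dimension at least two. Assign to each face of $C$ a \textit{colour} $a$, so that faces of the same colour are disjoint. Colours may remain unused. Let $f_a\geq 0$ be a smooth function on $C$ that vanishes exactly on the faces of colour $a$, and there to first order. Then
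$$Z(C)=\Big\{(x,v)\in C\times\bigoplus V_a \ :\ |v_a|^2=f_a(x)\text{ for all }a\Big\}$$
is a closed manifold. If $G_a$ acts linearly on $V_a$ and transitively on its unit sphere $\Sph(V_a)$, then $\prod G_a$ acts polarly on $Z(C)$. It also acts polarly on $Z(C)/A$, for any central torus $A\subset\prod G_a$ acting freely. We call this action \textit{standard}, and likewise its restriction to any connected subgroup of $(\prod G_a)/A$ with the same orbits.

\smallskip
Let $S^3$ be the group of unit quaternions, $Q=\langle\qi,\qj\rangle$ the quaternion group, and $S^1_v=\{e^{\theta v}\}$ for a unit imaginary quaternion $v$. We write $T$ for a torus, possibly trivial, $\Delta$ for diagonal subgroups, and $\Wu=\SU(3)/\SO(3)$ for the Wu manifold.

\begin{THM}\label{A}
Let $M$ be a closed simply connected polar $G$-manifold satisfying \eqref{star}. Then $M$ is equivariantly diffeomorphic to a standard action, to a product $\Wu\times C$ with $\SU(3)$ acting on the first factor, or to a member of one of the following four families, where $H$ is the principal isotropy group.
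\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|p{5.3cm}}
 & $G$ & $H$ & isotropy groups of the faces\\ \hline
E1 & $S^3\times T$ & $Q\times 1$ & $S^1_\qi H$, $S^1_\qj H$, $S^1_\qk H$;\newline $DH$ for circles $D\subset T$\\ \hline
E2 & $S^3\times T$ & $\langle(\qi,\tau)\rangle$, $\tau^4=1$ & $S^1_\qj H$; \ $S^3H$ if $\tau$ has order $4$;\newline $DH$ for circles $D\subset S^1_\qi\times T$\\ \hline
E3 & $S^3\times\SO(3)$ & $Q\times\SO(2)$ & $S^1_\qi H$, $S^1_\qj H$, $S^1_\qk H$, $\SO(3)H$\\
 & & $\langle\qi\rangle\times\SO(2)$ & $S^1_\qi H$, $S^1_\qj H$, $\SO(3)H$\\ \hline
E4 & $S^3\times S^3$ & $\Delta S^1_\qi$ & $S^1_\qi\times S^1_\qi$, $\Delta S^3$, $S^3\times S^1_\qi$, $S^1_\qi\times S^3$\\
 & & $\Delta S^1_\qi\cdot\langle(1,-1)\rangle$ & $S^1_\qi\times S^1_\qi$, $\Delta S^3\cdot H$
\end{tabular}
\end{center}
The faces that are allowed to meet are those listed in Example~\ref{families}. Conversely, every such marking of a compact manifold with corners defines a closed polar manifold, with fundamental group given by \eqref{pi1}.
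\end{THM}

Proposition~\ref{unique} decides when two markings give the same $G$-manifold. Together with \cite{Ho}, this classifies the non-transitive polar actions on closed simply connected manifolds of dimension at most seven. The classification is an equivariant one. We do not list diffeomorphism types, which already in dimension six include all quasitoric manifolds and all products of $\Sph^2$ with a simply connected $4$-manifold.

In dimension six the actions can be assembled from a few blocks by \textit{orbit sums}, that is, by gluing along orbits with the same slice representation.

\begin{THM}\label{B}
Let $M$ be a closed simply connected polar $G$-manifold of dimension six. Assume that the cohomogeneity is three, or that it is two and $G$ is not abelian. Then $M$ is an iterated orbit sum of manifolds of the following kinds:
\begin{enumerate}
\item[a)] sphere bundles $G\times_K\Sph^m$, where $K$ acts by a polar representation;
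\item[b)] quasitoric manifolds, with $G=T^3$;
\item[c)] $\CP^3$ and quotients $(\Sph^3\times\Sph^5)/T^2$, with linear actions;
\item[d)] $\Wu\times\Sph^1$ and $\SO(5)/\SO(3)\SO(2)$, with the left action of $\SO(3)\times\SO(2)$.
\end{enumerate}
\end{THM}

The other actions of cohomogeneity at least two in this dimension are those of $T^4$ and those with orbits of dimension at most two. All of them are standard.

Sections are totally geodesic, so they inherit non-negative sectional curvature from $M$. Under \eqref{star} there is no further obstruction, and the bounds five and seven are optimal for this statement.

\begin{THM}\label{C}
A closed simply connected $G$-manifold satisfying \eqref{star} admits a polar metric of non-negative curvature if and only if it admits a polar metric whose sections have non-negative curvature.

On the other hand, for every $n\geq 8$ there is a closed simply connected polar $n$-manifold of cohomogeneity two, with flat sections, that admits no invariant metric of non-negative curvature.
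\end{THM}

Every orbifold metric on $C$ is induced by a polar metric \cite{Me}, so the condition concerns the orbit space alone. In cohomogeneity two it says that the orbifold Euler characteristic of $C$ is non-negative. In cohomogeneity one, existence up to dimension six is due to Hoelscher \cite{Ho}, and failure in dimension seven to Grove, Verdiani, Wilking and Ziller \cite{GVWZ}. Our counterexamples are built from theirs. The manifolds that satisfy the condition look as follows.

\begin{THM}\label{D}
Let $M$ be as in Theorem~\ref{A}, with a polar metric of non-negative curvature. Then $M$ is equivariantly diffeomorphic to a quotient $(N\times Y)/A$ of a product of polar manifolds, where
\begin{itemize}
\item $Y$ is a fibre product of linear sphere bundles over a closed simply connected manifold, with a fibrewise linear action;
\item $N$ is a point, $\Wu$, the Stiefel manifold $V_2(\RR^5)$, or a cohomogeneity one manifold of dimension at most six;
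\item $A$ is a torus or $S^3$, and acts freely.
\end{itemize}
\end{THM}

\begin{cor*}
Suppose moreover that the action is non-trivial and of cohomogeneity at least two. If $\dim M=7$, then $Y$ can be taken to be a product of spheres, unless $M$ is an $\Sph^2$- or $\Sph^3$-bundle on which $G$ acts fibrewise. If $\dim M=6$, then the action is equivariantly diffeomorphic to a linear action on a torus quotient of a product of spheres, to the isotropy action on $\SO(5)/\SO(3)\SO(2)$, or to a linear action on the first factor of $\Sph^2\times B^4$, with $B$ non-negatively curved.
\end{cor*}

For tori of large rank, related descriptions are known without assuming that the metric is polar; see \cite{Wi,ES}. Theorems~\ref{C} and~\ref{D} allow tori of any rank.

\smallskip
Section~\ref{s1} collects the general tools, and Section~\ref{s2} describes the examples. Theorem~\ref{A} is proved in Section~\ref{s3} and Theorem~\ref{B} in Section~\ref{s4}. The results on curvature occupy Section~\ref{s5}.

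\section{Preliminaries on polar manifolds}\label{s1}

A polar action of a connected group on a closed simply connected manifold is \textit{Coxeter polar} \cite{AT,GZ2}. We recall what this entails, following \cite{GZ2} and \cite[\S1]{Go1}.

The chamber $C\subset M$ meets each orbit once. Its \textit{faces} $F_i$ are the closures of the components of its codimension one stratum. They are totally geodesic, and two of them are either disjoint or meet at an angle $\pi/m_{ij}$. The isotropy group is a fixed group $H$ on the interior of $C$, and a fixed group $K_i$ on the interior of $F_i$. The quotient $K_i/H$ is a sphere of dimension $l_i\geq1$, so $K_i=K_i^0H$. We call $F_i$ a \textit{circle face} if $l_i=1$, and we often name a face by its group.

A set $I$ of faces is a \textit{corner} if some point lies on exactly these faces. Subsets of corners are corners. The isotropy group $K_I$ at such a point is generated by the $K_i$, $i\in I$. The non-trivial part $V_I$ of its slice representation is polar of cohomogeneity $|I|$, with principal isotropy group $H$ and face groups $K_i$. A marking of a manifold with corners by groups $H\subset K_i$ is \textit{compatible} if such a representation exists for every corner. The representation is then determined by the groups \cite{Go2}.

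\begin{thm}[\cite{GZ2}]\label{reconstruction}
A compatibly marked compact manifold with corners is the marked chamber of a Coxeter polar manifold, which is unique up to equivariant diffeomorphism.
\end{thm}

In \cite{GZ2} the chamber carries a metric. Its choice does not matter, since the orbifold structure is determined by the manifold with corners and the angles \cite{Da1,Da2}, and every orbifold metric extends to a polar metric \cite{Me}.

If a normal subgroup acts freely on a Coxeter polar manifold, the quotient is polar with the same chamber and the projected marking \cite[\S1]{Go1}. By O'Neill's formula this operation preserves non-negative curvature.

The regular part of $M$ is $\operatorname{int}(C)\times G/H$, and only circle faces give strata of codimension two. Hence
\begin{equation}\label{pi1}
\pi_1(M)\cong\pi_1(C)\times\pi_1(G/H)/\langle\, [K_i/H] : l_i=1\,\rangle .
\end{equation}
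Each circle generates a normal subgroup, namely the kernel of $\pi_1(G/H)\to\pi_1(G/K_i)$. We draw two consequences, the second by applying \eqref{pi1} to $V_I$.
\begin{itemize}
\item[(P1)] If $M$ is simply connected, then so is $C$, and $H$ is generated by $H^0$ and the groups $H\cap K_i^0$ of the circle faces.
\item[(P2)] A connected covering of $K_I/H$ is trivial if the circles $K_i/H$ of the circle faces in $I$ lift to loops.
\end{itemize}

By \cite{Dad}, the orbits in $V_I$ are those of the isotropy representation of a symmetric space. So $\dim K_I/H$ is the sum of the multiplicities of all reflections in the Weyl group. It depends only on the angles and the $l_i$, and
\begin{equation}\label{dim}
\dim K_I/H\geq\sum_{i\in I}l_i,\quad\text{with equality exactly when all angles are right.}
\end{equation}
In the list of irreducible representations of cohomogeneity two \cite{HL}, only two have orbits of dimension at most five or a group of semisimple rank at most one. This gives:
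\begin{itemize}
\item[(P3)] Assume \eqref{star}. If $F_i$ and $F_j$ meet at an acute angle, both are circle faces. The group $K_{ij}^0$ acts on $V_{ij}$ as $\SO(3)$ on $\RR^5$, with $m_{ij}=3$, or as $\SO(3)\times\SO(2)$ on $\RR^3\otimes\CC$, with $m_{ij}=4$.
\end{itemize}

The next lemma is a variant of the bundle construction in \cite[Theorem B]{GZ2}.

\begin{lem}\label{change}
Let $\hat M$ and $M$ be Coxeter polar manifolds for groups $\hat G$ and $G$, with the same chamber and angles. Let $\phi:\hat G\to G$ be a homomorphism that maps $\hat H$ and each $\hat K_i$ isomorphically onto $H$ and $K_i$. Then $\phi$ maps each $\hat K_I$ isomorphically onto $K_I$, and $M\cong G\times_{\hat G}\hat M$. If $\hat M$ has a polar metric of non-negative curvature, so does $M$.
\end{lem}

\begin{proof}
The map $\hat K_I\to K_I$ is onto, since both groups are generated by face groups. The induced map $\hat K_I/\hat H\to K_I/H$ is a fibre bundle of connected manifolds of equal dimension, hence a covering. It is bijective by (P2). This proves the first claim, which involves only the two slice representations.

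Consequently $\hat G$ acts freely on $G\times\hat M$. The quotient is a polar $G$-manifold with the marking of $M$. For the last claim, give $G$ a bi-invariant metric.
\end{proof}

We also need to conjugate different parts of a marking independently. Given a closed connected subgroup $L\subset N(H)$, call a face \textit{rigid} if $L$ normalizes its group. Let $U_1,\dots,U_s$ be the components of the union of the other faces.

\begin{lem}\label{gauge}
Suppose that rigid faces meet each other only at right angles, and let $g_1,\dots,g_s\in L$. Replacing $K_i$ by $g_\alpha K_ig_\alpha^{-1}$ for all $F_i\subset U_\alpha$ gives the marking of another polar metric on the same $G$-manifold.
\end{lem}

\begin{proof}
Let $C'=C\setminus\bigcup U_\alpha$ and $M'=G\cdot C'$. An element $l\in L$ acts on $M'$ by $g\cdot x\mapsto gl\cdot x$, for $x\in C'$. We first check that this action is smooth.

Near an orbit, $M'$ is $G\times_{K_I}(\bigoplus_{i\in I}V_i\times\RR^p)$. Here $K_I$ is transitive on $\prod\Sph(V_i)$, and the chamber in $\bigoplus V_i$ is spanned by unit vectors $e_i\in V_i$. In these coordinates $l$ acts by
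$$[\,g,(t_ik_ie_i),y\,]\mapsto[\,gl,(t_i\,l^{-1}k_il\,e_i),y\,],\qquad t_i\geq0,\ k_i\in K_I.$$
As $L$ is connected and normalizes $K_I$, we can write $l=kz$ with $k\in K_I$ and $z$ centralizing $K_I$. The map induced on $\Sph(V_i)$ is then a $K_I$-equivariant map followed by $k^{-1}$. By the classification of transitive actions on spheres, equivariant self-maps are multiplications by real, complex or quaternionic scalars. So $l$ acts linearly on each $V_i$, and the action is smooth.

Choose a smooth invariant map $\gamma:M\to L$ equal to $g_\alpha$ near $G\cdot U_\alpha$. Push the metric on $M'$ forward by the equivariant diffeomorphism $g\cdot x\mapsto g\gamma(x)\cdot x$. In the new metric the orbits are perpendicular to $\{\gamma(x)\cdot x: x\in C'\}$. Near $G\cdot U_\alpha$ this set is part of $g_\alpha C$, so there the old and new metrics have the same horizontal distribution. Patching them by an invariant cut-off function gives a metric on $M$ with integrable horizontal distribution. It is polar, with chamber $\{\gamma(x)\cdot x:x\in C\}$ and the stated marking.
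\end{proof}

\section{Examples of polar actions}\label{s2}

\begin{ex}\label{Z}
The equations of $Z(C)$ are regular, because the differentials of the $f_a$ that vanish at a point are independent. Give $Z(C)$ the metric induced from a product metric on $C\times\bigoplus V_a$. If $G_a$ acts on $V_a$ by any polar representation, with section $\Sigma_a$, then $Z(C)\cap(C\times\bigoplus\Sigma_a)$ meets all orbits perpendicularly. So the action is polar.

In the Main Example, fix unit vectors $e_a\in V_a$. The points $(x,(\sqrt{f_a(x)}\,e_a))$ form a chamber, which is right-angled and diffeomorphic to $C$. The isotropy group over $x$ is the product of the $G_a$ with $f_a(x)=0$ and of the stabilizers of the remaining $e_a$.
\end{ex}

\begin{ex}\label{models}
We record the actions with acute corners that we need. For a homomorphism $\rho:S^1\to T$, put
$$X_\rho=\{(e^{\qi\theta},\rho(e^{2i\theta}))\}\subset S^3\times T .$$

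(1) The action of $S^3$ on $\RR^5$ through $\SO(3)$ has $H=Q$. Depending on the chamber, its face groups are any two of $S^1_\qi Q$, $S^1_\qj Q$, $S^1_\qk Q$. The isotropy action on $\Wu$ has an equilateral triangle as chamber, marked by all three \cite{Go1}.

(2) Let $S^3\times S^1$ act on $\CC^3=\operatorname{Im}\HH\otimes\CC$. The vectors $a\,\qj\otimes1\pm b\,\qk\otimes i$ with $a\geq b\geq0$ form a chamber for each choice of sign. Here $H=\langle(\qi,-1)\rangle$. The face groups are $S^1_\qj H$ and $X_\rho$, with $\rho(s)=s$ for one sign and $\rho(s)=s^{-1}$ for the other.

(3) Regard $\St=V_2(\RR^5)$ as the set of unit vectors $(z,w_1,w_2)\in\CC^3\oplus\CC^2$ with $z\cdot z=2w_1w_2$. It carries an action of $S^3\times T^2$, where $T^2=\{(s,s_1,s_2):s^2=s_1s_2\}$ acts by scalars. This is the quotient by a normal $\SO(3)$ of the two-sided action of $\SO(3)\SO(2)$ on $\SO(5)$. It is therefore polar for a metric of non-negative curvature. The chamber is the triangle where $z$ is as in (2) and $w_1,w_2\geq0$. Put
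$$\rho_1(s)=(s,s^2,1),\qquad\rho_2(s)=(s,1,s^2),\qquad\tau=\rho_1(-1)=\rho_2(-1).$$
Then $H=\langle(\qi,\tau)\rangle$, and the face groups are $S^1_\qj H$, $X_{\rho_1}$, $X_{\rho_2}$.

(4) Dividing $\Sph(\CC^3\oplus\CC)$ and $\St$ by the scalars gives actions of $S^3\times T$, with $T=S^1$, on $\CP^3$ and on $\SO(5)/\SO(3)\SO(2)$. Their chambers are triangles. With $\rho(s)=s^{\pm1}$, the first is marked by $S^1_\qj H$, $X_\rho$, $TH$, and the second by $S^1_\qj H$, $X_\rho$, $X_{\rho^{-1}}$.
\end{ex}

\begin{ex}\label{so4}
The actions of $\SO(4)$ on the Grassmannian of oriented planes in $\RR^5$ and on $\CP^3$ have cohomogeneity one. They realize the two rows of E4, with face groups $S^1_\qi\times S^1_\qi$ and $\Delta S^3\cdot H$.

Next let $(p,q,r)\in(S^3)^3$ act on $V_1\oplus V_2\oplus V_3=\HH\oplus\HH\oplus\operatorname{Im}\HH$ by
$$(v_1,v_2,v_3)\mapsto(pv_1r^{-1},qv_2r^{-1},rv_3r^{-1}).$$
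The orbits are products of spheres, so the action on $Z(C)$ is polar. If no face of colour $1$ meets a face of colour $2$, the last factor acts freely. Then $Z(C)/S^3$ is a polar $S^3\times S^3$-manifold with $H=\Delta S^1_\qi$. The three colours are marked by $S^3\times S^1_\qi$, $S^1_\qi\times S^3$ and $\Delta S^3$.
\end{ex}

\begin{ex}\label{families}
We complete the definition of the families in Theorem~\ref{A}. Call the faces $DH$ with $D\subset T$, and the faces $\SO(3)H$ in E3, \textit{central}. Call a collection of circles \textit{independent} in a torus if multiplication maps their direct product injectively into it. In E2 put $O=S^1_\qj H$ and $R=S^1_\qi\times T$. The allowed corners consist of the following.
\begin{itemize}
\item[E1:] At most two faces $S^1_vH$, with different $v$, and central faces whose circles are independent in $T$.
\item[E2:] (a) Faces $K_i\neq O$ whose circles $(K_i\cap R)/H$ are independent in $R/H$; or

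(b) one face $O$, and central faces whose circles are independent in $T/\langle\tau^2\rangle$; or

(c) one face $O$, one face $X_\rho$ with $\rho$ injective and $\rho(-1)=\tau$, and central faces whose circles are independent in $T/\rho(S^1)$.
\item[E3:] At most one central face, together with at most two faces $S^1_vH$ with different $v$ in the first row, or with at most one face $S^1_vH$ in the second.
\item[E4:] A single face, or $\Delta S^3$ together with one of $S^3\times S^1_\qi$ and $S^1_\qi\times S^3$.
\end{itemize}
These markings are compatible. For E4 see Example~\ref{so4}, and for E2(a) see Remark~\ref{local}. In the other cases $K_I$ is the direct product of a group generated by the non-central faces and of one circle, or $\SO(3)$, for each central face. The first factor acts on $0$, on $\RR^2$, or as in Example~\ref{models}(1),(2). The others act on $\CC$ or $\RR^3$.
\end{ex}

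\section{Classification}\label{s3}

In this section $M$ is closed, simply connected and polar. We begin with a criterion for an action to be standard.

\begin{lem}\label{standard}
Let $G=G_1\times\dots\times G_s\times T$ and $R=R_1\times\dots\times R_s\times T$, where each $G_j/R_j$ is $\Spin(m+1)/\Spin(m)$ with $m\geq3$, or $\SU(m+1)/\U(m)$ with $m\geq 1$. Suppose that $H$ is a normal subgroup of $R$ and $R/H$ is a torus. If every face group is contained in $R$ or is one of the $G_jH$, then the action is standard.
\end{lem}

\begin{proof}
Let $V_j$ be the standard representation $\RR^{m+1}$ or $\CC^{m+1}$ of $G_j$, except that $V_j=\RR^3$ if $G_j=\SU(2)$ and $R_j\subset H$. Choose a unit vector $e_j$ so that $R_j$ is the stabilizer of $e_j$ in the real case, and of $\CC e_j$ in the complex case. The stabilizer of $e_j$ always lies in $H$, because $[R,R]\subset H$. For complex $V_j$ we can thus define $\lambda_j:S^1\to R/H$ by $\lambda_j(s)=rH$, where $r\in R_j$ and $re_j=se_j$.

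Give the faces $G_jH$ the colour $j$. Every other face $F_i$ is a circle face. Give it a colour $i$ of its own, with $V_i=\CC$, and choose an isomorphism $\lambda_i:S^1\to K_i/H$. Let $\hat T$ be the torus of scalars of all the complex $V_a$. Let $\lambda:\hat T\to R/H$ be the product of the $\lambda_a$, and let $A=\ker\lambda$. The map
$$\Phi:\prod_a\Sph(V_a)\to G/H,\qquad\big((g_je_j),(s_i)\big)\mapsto g_1\cdots g_s\prod_i\lambda_i(s_i),$$
is a $\lambda$-equivariant map of principal torus bundles over $G/R$.

In the exact sequence $\pi_2(G/R)\to\pi_1(R/H)\to\pi_1(G/H)$, the first map therefore factors through $\pi_1(\hat T)$. The circles $K_i/H$ also come from $\pi_1(\hat T)$, and they generate $\pi_1(G/H)$ by \eqref{pi1}. So $\lambda$ is onto on fundamental groups. It follows that $\lambda$ is onto, $A$ is a torus, and $\Phi$ identifies $G/H$ with $\prod\Sph(V_a)/A$.

Let $I$ be a corner and $P_I$ the product of the spheres $\Sph(V_a)$ over the colours in $I$. Let $A_I$ be the intersection of $A$ with the corresponding coordinate subtorus of $\hat T$. Then $\Phi$ identifies $K_I/H$ with $P_I/A_I$. For a single face $G_jH$ this quotient is a sphere, which forces $A_I=1$. Here we use that $\Sph^3/S^1$ was excluded by the choice of $V_j$. Thus each $l_i$ is the dimension of the sphere of its colour. For a general corner, \eqref{dim} now shows that the colours in $I$ are distinct, that the angles are right, and that $A_I$ is finite. By (P2), $A_I=1$.

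So $Z(C)$ is defined, and $A$ acts freely on it. Let the $G_j$ act linearly on $Z(C)/A$, and let $T$ act through $T\to R/H=\hat T/A$. This $G$-action has the same orbits as that of $\prod G_j\times\hat T$, and its marking is that of $M$. Theorem~\ref{reconstruction} finishes the proof.
\end{proof}

\begin{rem}\label{local}
The argument at a corner is local. It shows that groups as in the lemma can form a corner only if their colours are distinct and $A_I=1$. Conversely, under these conditions $K_I$ acts linearly on the sum of the corresponding $V_a$, through the $G_j$ and the coordinate subtorus, with the right isotropy groups. For $G=S^3\times T$ and finite $H$ this is condition E2(a).
\end{rem}

\begin{lem}\label{finite}
If $G=S^3\times T$ and $H$ is finite, the action is standard or belongs to \textup{E1} or \textup{E2}.
\end{lem}

\begin{proof}
We may assume $H\cap T=1$. Since $K_i^0$ covers a sphere, it is a circle or the factor $S^3$, and in the latter case $H\cap S^3=1$. If $K_i^0$ is a circle with tangent vector $(v,t)$ and $v\neq0$, we call the line $\RR v\subset\operatorname{Im}\HH$ its \textit{axis}.

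Let $\Gamma$ be the image of $H$ in $\SO(3)$. As $H$ normalizes $K_i^0$, the group $\Gamma$ preserves every axis, and it fixes the axis pointwise if $t\neq0$. By (P1), $\Gamma$ is generated by rotations about these axes. By (P3), two circle faces can meet in three ways.
\begin{itemize}
\item[(i)] $m_{ij}=2$. Then $K_{ij}^0$ is a $2$-torus. If both faces have an axis, it is the same.
\item[(ii)] $m_{ij}=3$. Then $K_{ij}^0=S^3$, and $\Gamma$ contains a Klein four-group.
\item[(iii)] $m_{ij}=4$. Then $K_{ij}^0=S^3\times\rho(S^1)$ with $\rho$ injective. The circle $\rho(S^1)$ acts effectively on the slice, since $H\cap T=1$. By Example~\ref{models}(2), up to conjugation $H$ contains $(\qi,\rho(-1))$ and the two circles are $S^1_\qj$ and $X_\rho$.
\end{itemize}
In particular, central faces and faces $S^3H$ only form right angles.

If there is at most one axis, all the circles lie in one maximal torus $R$. So does $H$, by (P1), and Lemma~\ref{standard} applies. Suppose then that there are two axes. A rotation that preserves two lines has order at most two, so $\Gamma$ is $1$, $\ZZ_2$ or $\ZZ_2^2$.

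\smallskip
\textit{The case $\Gamma=1$.} Here $H$ is central and all angles are right. Apply Lemma~\ref{gauge} with $L=S^3$. The non-rigid faces are those with an axis, and by (i) each $U_\alpha$ has a single axis. We can rotate all of these to $\RR\qi$, so the action is standard.

\smallskip
\textit{The case $\Gamma=\ZZ_2^2$.} After a conjugation, $\Gamma$ is the image of $Q$. It fixes no non-zero vector and preserves only the three coordinate lines. Hence every circle $K_i^0$ lies in $T$ or is one of $S^1_\qi,S^1_\qj,S^1_\qk$. By (P1), $H\subset S^3$, so $H=Q$ and there is no face $S^3H$. These are the groups of E1. By (i) and (iii), two non-central faces can only meet at the angle $\pi/3$. Three cannot meet, since their reflections would generate an infinite group.

\smallskip
\textit{The case $\Gamma=\ZZ_2$.} After a conjugation, $H=\langle(\qi,\tau)\rangle$ with $\tau^4=1$. We have $H\cap S^3=1$ exactly when $\tau$ has order four. Each circle $K_i^0$ lies in $R=S^1_\qi\times T$ or equals $S^1_v$ with $v\perp\qi$. By (i)--(iii), faces of the second kind are pairwise disjoint, and every acute corner involves one of them. Lemma~\ref{gauge} with $L=S^1_\qi$ makes them all equal to $O$. This gives the groups of E2.

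Corners without $O$ are of type (a), by Remark~\ref{local}. A face $O$ does not meet a face $S^3H$, by \eqref{dim}, since $O\subset S^3H$. By (i) and (iii), it meets only central faces and faces $X_\rho$ with $\rho$ injective and $\rho(-1)=\tau$. A corner containing $O$ contains at most one $X_\rho$, since a finite Coxeter group has no two adjacent edges labelled $4$.

\smallskip
It remains to prove the independence conditions in E1 and E2(b),(c). Write a corner as $I=I_0\cup J$, where $J$ consists of the central faces $D_aH$. The representation of $K_{I_0}\times\prod D_a$ on $V_{I_0}\oplus\CC^J$ has the same angles as $V_I$. By Lemma~\ref{change}, multiplication $K_{I_0}\times\prod D_a\to K_I$ is injective. So the $D_a$ are independent in $T/(T\cap K_{I_0})$. In the three cases $T\cap K_{I_0}$ equals $1$, $\langle\tau^2\rangle$ and $\rho(S^1)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
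The converse follows from Example~\ref{families} and Theorem~\ref{reconstruction}. For the classification, write $G=G_{ss}\times T$ with $G_{ss}$ simply connected, and let $P$ be the projection of $H^0$ to $G_{ss}$. The action of $G_{ss}$ on $G_{ss}/P$ is almost effective, and $\dim G/H=\dim G_{ss}/P+\dim T$. So \eqref{star} gives $\dim G_{ss}/P\leq5$, and hence $\dim G_{ss}\leq15$. The semisimple groups in this range leave the following possibilities for $G_{ss}/P$:
\begin{enumerate}
\item a point, $\Sph^m$ with $2\leq m\leq5$, $\CP^2$, $\Sph^2\times\Sph^2$ or $\Sph^3\times\Sph^2$, as symmetric spaces;
\item $S^3/1$;
\item $\SU(3)/\SO(3)$ or $\SU(3)/\SU(2)$;
\item $(S^3\times S^3)/\{(e^{p\qi\theta},e^{q\qi\theta})\}$, with $p,q\geq0$ coprime.
\end{enumerate}
In cases 3 and 4 the torus $T$ is trivial. Case 2 is Lemma~\ref{finite}.

\smallskip
\textit{Case 1.} Let $R=P\times T=H^0T$, and let $G_j/R_j$ be the irreducible factors of $G/R$. For a circle face, $K_i^0$ normalizes $H^0$, and so it lies in $N(R)^0=R$. By (P1), $H\subset R$. Since $[R,R]\subset H^0$, the quotient $R/H$ is a torus.

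Now let $l_i\geq2$. The tangent spaces of the factors are inequivalent irreducible $R$-modules, so $K_i^0T=R\prod_{j\in J}G_j$ for some set $J$. The commutator subgroup of $K_i^0$ is transitive on the sphere $K_i/H$. It equals the commutator subgroup of $K_i^0T$, and therefore $K_i=H\prod_{j\in J}G_j$. If $J$ had two elements, $K_i/H$ would be $\Sph^3\times\Sph^2$, $\Sph^2\times\Sph^2$, or a circle bundle over the latter. None of these is a sphere. So $K_i=G_jH$, and Lemma~\ref{standard} applies.

\smallskip
\textit{Case 3.} The subgroup $\SO(3)$ is maximal connected, and $\Wu$ does not cover a sphere. So in the first subcase there are no faces, $H$ is connected, and $M=\Wu\times C$. The connected groups properly containing $\SU(2)$ are $R=\U(2)=N(\SU(2))$ and $\SU(3)$, so Lemma~\ref{standard} applies in the second.

\smallskip
\textit{Case 4, with $pq\neq0$.} Let $R=S^1_\qi\times S^1_\qi$. The connected groups strictly between $H^0$ and $G$ are $R$, $S^3\times S^1_\qi$, $S^1_\qi\times S^3$ and, if $p=q=1$, the $R$-conjugates of $\Delta S^3$. The group $G$ is not a face group, as $\pi_2(G/H)\neq0$. By (P1), $H\subset R$. If no diagonal subgroup occurs, Lemma~\ref{standard} applies.

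Otherwise $H$ normalizes a diagonal subgroup, so it is one of the two groups in E4. If it is disconnected, the quotients of $S^3\times S^1_\qi$ and $S^1_\qi\times S^3$ by $H$ are projective spaces, so these groups do not occur. All circle faces have the same group $R$, so all angles are right by (P3). Equality in \eqref{dim} then leaves only the corners listed for E4. In particular the diagonal faces are pairwise disjoint. Lemma~\ref{gauge} with $L=R$ makes them all equal to $\Delta S^3\cdot H$.

\smallskip
\textit{Case 4, with $H^0=1\times S^1_\qi$.} Every connected group containing $H^0$ has the form $K\times S^1_\qi$ or $K\times S^3$. By (P1), $H=H_1\times S^1_\qi$ with $H_1$ finite. The face groups are therefore $H_1\times S^3$, and groups $K\times S^1_\qi$ with $K/H_1$ a sphere. Faces of the first kind only form right angles, by (P3), and they are normalized by $N(H_1)\times1$. So the proof of Lemma~\ref{finite}, with $T$ trivial, applies to $H_1$ and the groups $K$. Either all axes can be made equal, and Lemma~\ref{standard} applies with $R$ a maximal torus, or we obtain one of the two rows of E3.
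\end{proof}

\begin{prop}\label{unique}
Two $G$-manifolds as in Theorem~\ref{A} are equivariantly diffeomorphic if and only if, after a diffeomorphism of the chambers and a conjugation in $G$, their markings agree or differ by the operation of Lemma~\ref{gauge} with $L=N(H)^0$.
\end{prop}

\begin{proof}
The condition is sufficient by Theorem~\ref{reconstruction} and Lemma~\ref{gauge}. Let $f:M\to M'$ be an equivariant diffeomorphism. The smooth functions on the orbit space are locally the invariants of a finite reflection group \cite{PT}, and diffeomorphisms of quotients by finite groups lift locally \cite{St,Lo}. So $f$ induces a diffeomorphism of the chambers, which we use to identify them.

After a conjugation the principal isotropy groups agree. Then $f(x)=\gamma(x)\cdot x$ for a continuous map $\gamma:\operatorname{int}C\to N(H)/H$. After a further conjugation $\gamma$ takes values in the identity component. Passing to limits, for every $x\in C$ there is $l\in L$ with $f(x)=l\cdot x$, and so $G_x=lG'_xl^{-1}$. Rigid faces thus have the same groups in both markings, and we are done if the other faces are pairwise disjoint.

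By the proof of Theorem~\ref{A}, the only case left is $\Gamma=1$, either in Lemma~\ref{finite} or in the last case above. There we may assume that all axes are $\RR\qi$. Let $x\in U_\alpha$ lie on no face whose group contains the first factor $S^3$. Then $G_x$ and $G'_x$ both project onto $S^1_\qi$, so the first component of $l$ normalizes $S^1_\qi$. Its class in $N(S^1_\qi)/S^1_\qi=\ZZ_2$ depends only on $x$, and does so continuously. These points $x$ form a connected set containing the interiors of the faces in $U_\alpha$. So the groups of these faces are all conjugated by the same element, $1$ or $\qj$.
\end{proof}

\section{Surgeries in dimension six}\label{s4}

On the level of chambers, an orbit sum is a connected sum at points with isomorphic marked neighbourhoods \cite[\S1]{Go1}. Conversely, suppose that a separating sphere or disc in $C$ is isomorphic to the link of a point in a compatibly marked chamber. Then $M$ is the orbit sum of the two manifolds obtained by cutting along it and coning off. This method goes back to Orlik and Raymond \cite{OR}; for torus manifolds of dimension six see \cite{Ku}.

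\begin{proof}[Proof of Theorem~\ref{B}]
Let $k$ be the cohomogeneity. For a corner $I$, the bundle
\begin{equation}\label{block}
G\times_{K_I}\Sph(V_I\oplus\RR^{k+1-|I|})
\end{equation}
has as chamber the intersection of $|I|$ hemispheres of $\Sph^k$, marked by $I$.

\smallskip
Let $k=3$. Then $C$ is a $3$-sphere with finitely many balls removed; see \cite{Go1}. If it has no boundary, $M$ is \eqref{block} with $I$ empty. Otherwise, cutting along spheres reduces to the case of a ball. The edges of $C$ form a union of circles and a trivalent graph in $\partial C$. Cutting along discs whose boundary lies in one face makes this union connected. If two faces then share two edges, we cut along a disc whose boundary crosses just these two edges. Both halves have fewer vertices, and we repeat the process.

In the end the union of the edges is empty, a circle, a theta graph, or dual to a simplicial triangulation of $\Sph^2$. The first three cases give \eqref{block}. In the last, $C$ is a simple polytope by Steinitz' theorem and \cite{Da2}. At a vertex, \eqref{dim} shows that $G/H$ is a $3$-torus. So $G=T^3$ and the block is quasitoric.

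\smallskip
Let $k=2$. Then $C$ is a sphere or a disc, and if it has at most two sides we get \eqref{block}. Consider the graph whose vertices are the possible face groups, with an edge between groups that can form a corner. If two non-consecutive sides carry equal or adjacent groups, we cut along an arc joining them, and both pieces have fewer sides. So it suffices to treat triangles and induced cycles of length at least four in this graph.

Since $\dim G/H=4$, the action belongs to E1 or E2 with $T$ a circle, or it is covered by Lemma~\ref{standard}. In E1 the graph is complete on four vertices. Its triangles give $\Wu\times\Sph^1$ and $\Sph(\RR^5\oplus\CC)$. In Lemma~\ref{standard} with $\dim G/R\geq3$, the graph has at most two vertices.

In the remaining cases $G/R=\Sph^2$ and $R/H=T^2$. The circles in $R/H$ are the primitive vectors $\pm u\in\ZZ^2$, and two are adjacent when $\det(u,u')=\pm1$. This subgraph has no induced cycle of length at least four. Indeed, let $v$ be a longest vector of a cycle. Choose the signs of its neighbours so that $\det(u,v)=\det(u',v)=1$. Then $u-u'=nv$ with $|n|\leq1$, so $u$ and $u'$ are equal or adjacent.

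Suppose that $O$ does not occur. The only other possible vertex is $S^3H$. In the notation of Lemma~\ref{standard}, it is adjacent to all circles if $V_1=\RR^3$. If $V_1=\CC^2$, it has the same neighbours as the circle $c=\lambda_1(S^1)$. The cycles to consider are therefore
$$(u,u',u''),\qquad(S^3H,u,u'),\qquad(S^3H,u,c,u').$$
Each contains two adjacent circles, so the block is simply connected and Lemma~\ref{standard} applies. The manifold $Z(C)$ is $\Sph(V_1)\times\Sph^5$, $\Sph(V_1\oplus\CC^2)$ or $\Sph^5\times\Sph^3$, respectively. The block is thus $\Sph^6$, $\CP^3$ or a quotient $(\Sph^3\times\Sph^5)/T^2$.

If $O$ occurs in a cycle, conditions (b) and (c) give $\tau^2=1$. The neighbours of $O$ are $TH$ and, when $\tau=-1$, the two groups $X_\rho$ with $\rho(s)=s^{\pm1}$. By Example~\ref{models}(4) these are pairwise adjacent. So the cycle is a triangle, and the block is one of the two manifolds in that example.
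\end{proof}

\section{Applications to non-negative curvature}\label{s5}

Our metrics come from convex hypersurfaces, as in Guijarro's construction \cite{Gu}. We call a face a \textit{mirror} if the metric extends smoothly across it by reflection.

\begin{lem}\label{convex}
Let $C$ be a compact coloured manifold with corners of non-negative curvature, whose faces are totally geodesic and meet at right angles. Suppose that all faces, except possibly those of one colour, are mirrors. Then, for suitable $f_a$, the induced metric on $Z(C)$ has non-negative curvature.
\end{lem}

\begin{proof}
Unused colours contribute round spheres as factors. Call the exceptional colour $1$. Regard $C$ as a Riemannian orbifold whose boundary consists of the faces of colour $1$. The distance $d$ to this boundary is smooth and concave on a collar. Choose a concave non-decreasing function $\varphi$, smooth for $t>0$, that equals $\sqrt t$ near $0$ and becomes constant within the collar. Put $f_1=\varphi(d)^2$.

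The hypersurface $Z_1=\{|v_1|^2=f_1\}$ of $C\times V_1$ is a closed orbifold. Where $v_1\neq0$ it is a regular level set of the convex function $|v_1|-\varphi(d)$. By the Gauss equation and continuity, it has non-negative curvature. Its mirrors are the preimages of the remaining faces, and they meet at right angles.

Now repeat the construction with $Z_1$ and the next colour, and so on. Each new function $f_a$ is invariant under the orthogonal groups of the earlier spaces. It is therefore a smooth function on $C$, and the last step yields $Z(C)$.
\end{proof}

Let $M$ be closed, simply connected and polar, with a section of non-negative curvature. Let $W$ be the Coxeter group with one generator for each face and exponents $m_{ij}$, where $m_{ij}=\infty$ for disjoint faces. Since $C$ is simply connected, $W$ acts on the universal cover $\tilde\Sigma$ of the section with chamber $C$ \cite{Da1}. We use the following theorem of Fang and Grove. We have absorbed the sphere factors and the trivial factor of their statement into the fibre product.

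\begin{thm}[{\cite[Theorems B and C]{FG}}]\label{FG}
There is a splitting $W=W_0\times W_1\times\dots\times W_p$, with $W_0$ an affine Coxeter group and the others finite, and an isometric splitting $\tilde\Sigma=\RR^q\times Y_0$. The group $W_0$ acts on $\RR^q$, and the others act on $Y_0$. The manifold $Y_0$ is equivariantly diffeomorphic to a fibre product of sphere bundles $\Sph(\nu_j\oplus\RR^{k_j})$ over a closed manifold $B$, where $W_j$ acts on $\RR^{k_j}$ by its reflection representation and trivially on the vector bundle $\nu_j$.
\end{thm}

We note three consequences.
\begin{itemize}
\item[(C1)] Each component of the Coxeter diagram is finite or affine. In particular, two disjoint faces form a component by themselves.
\item[(C2)] An affine component gives an isometric splitting $C=C_0\times C'$, where $C_0$ is its Euclidean simplex.
\item[(C3)] Let $\{F_1,F_2\}$ be a component of finite type, with Weyl chamber $\mathfrak c\subset\RR^2$. Then $C$ is diffeomorphic to $\{(y,v)\in F_1\times\mathfrak c:|v|^2=f(y)\}$, where $f$ is a defining function of $F_1\cap F_2$ in $F_1$. To see this, split $\RR^2$ off the space $\RR^{k_j}$ that contains it.
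\end{itemize}

\begin{proof}[Proof of the first part of Theorem~\ref{C}]
Assume that the sections have non-negative curvature. The claim is clear for $\Wu\times C$, and for standard actions it follows from Lemma~\ref{convex}.

In E4, suppose first that $S^1_\qi\times S^1_\qi$ does not occur. Then $H$ is connected by (P1), so $M=Z(C)/S^3$ as in Example~\ref{so4}, and Lemma~\ref{convex} applies. Otherwise such a face is disjoint from all others, and we may assume that there is also a diagonal face. By (C1) and (C2), $M=N\times C'$, where $C'$ is closed and $N$ is one of the two symmetric spaces in Example~\ref{so4}.

\smallskip
Consider now E1--E3, and let $J_0$ be the set of non-central faces. The proof of Theorem~\ref{A} leads to these families only when two different axes occur. In E2 there are then a face $O$ and, by (P1), a face $DH$ with axis $\RR\qi$.

In E1 and E3, no two faces of $J_0$ meet at a right angle. In E2, no face of $J_0$ meets a face $O$ at a right angle. So $J_0$ is connected in the Coxeter diagram and has at least two elements. Central faces lie only on edges labelled $\infty$, so by (C1) the set $J_0$ is a whole component. If it has no edge labelled $\infty$, it is a complete graph with labels $3$ in E1 and E3, and a star with centre $O$ and labels $4$ in E2. Hence its type is
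$$\tilde A_1,\quad\tilde A_2,\quad\tilde C_2,\quad A_2\quad\text{or}\quad B_2 .$$

We define a group $G_0$ with a homomorphism to $G$. In E1 and E3, let $G_0=S^3$. In E2 with $J_0=\{O,DH\}$, let $G_0=S^3\times T_0$, where $T_0$ is the projection of $D$ to $T$. This group contains $H$, by (P1). In type $\tilde C_2$ we have $J_0=\{O,X_\rho,X_{\rho'}\}$, and we let $G_0=S^3\times T^2$ be the group of Example~\ref{models}(3). The map $\rho_1\times\rho_2:S^1\times S^1\to T^2$ is onto with kernel $\langle(-1,-1)\rangle$, and $\rho(-1)=\rho'(-1)$. So there is a homomorphism $T^2\to T$ taking $\rho_1,\rho_2$ to $\rho,\rho'$, and it defines $G_0\to G$.

In E1 and E2, give each central face $D_aH$ its own colour, with $V_a=\CC$, and let $G_1$ be the direct product of the $D_a$. In E3, give the central faces a single colour, with $V=\RR^3$, and let $G_1=\SO(3)$. We now construct a non-negatively curved polar $G_0\times G_1$-manifold $\hat M$ with chamber $C$.

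If $J_0$ is affine, write $C=C_0\times C'$ and let $\hat M=N\times Z(C')$. Here $N=\Wu$ in type $\tilde A_2$, and $N=\St$ in type $\tilde C_2$. In type $\tilde A_1$, $N$ is the cohomogeneity one $G_0$-manifold defined by the two faces. Both are circle faces, so its singular orbits have codimension two. It therefore has an invariant metric of non-negative curvature \cite{GZ1}.

If $J_0=\{F_1,F_2\}$ is finite, let $\hat M=Z(F_1)$. Here $F_1\cap F_2$ receives a new colour, whose space is the slice representation $\RR^5$ or $\CC^3$ of $G_0$. The other faces of $F_1$ are mirrors and inherit their colours from $C$. By Example~\ref{Z} and (C3), the action is polar with chamber $C$.

In both cases $\hat M$ has non-negative curvature by Lemma~\ref{convex}. The product homomorphism $\phi:G_0\times G_1\to G$ maps the principal isotropy group and the face groups of $\hat M$ isomorphically onto those of $M$. Lemma~\ref{change} completes the proof.
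\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{C}]
Let
$$M^7=\{z\in\Sph^9\subset\CC^5: z_0^3+z_1^2+\dots+z_4^2=0\}.$$
This manifold is simply connected, and $\SO(2)\times\SO(4)$ acts on it with cohomogeneity one. By \cite[Theorem A]{GVWZ} it has no invariant metric of non-negative curvature.

For $n\geq9$, take its product with the cohomogeneity one action of $\SO(n-7)$ on $\Sph^{n-7}$. This has flat sections. Since $M^7$ is a component of the fixed point set of $\SO(n-7)$, it is totally geodesic in any invariant metric, and the claim follows.

For $n=8$, write a finite cover of $\SO(2)\times\SO(4)$ as $S^3\times L$. The factor $S^3$ acts freely on $M^7$, because $(z_1,\dots,z_4)$ never vanishes. Let $S^3\times L\times S^3$ act on $M^7\times\Sph(\HH\oplus\RR)$ by
$$(p,l,q)\cdot(z,u,t)=(pl\cdot z,\ puq^{-1},\ t).$$
The orbits are those of a product of two cohomogeneity one actions, so the action is polar with flat sections. The same holds for the action of $L\times S^3$ on the quotient $M^8$ by the first factor, and $M^8$ is simply connected. The fixed point set of the remaining $S^3$ has two components $F_0,F_1$, of codimension four, and $S^3$ acts freely elsewhere. The normal sphere bundle of $F_0$ is $M^7$ with its original action.

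Suppose that $M^8$ has an invariant metric of non-negative curvature. We show that small tubes around $F_0$ are convex; compare \cite{GW}. The quotient $M^8/S^3$ is a non-negatively curved Alexandrov space with boundary $F_0\sqcup F_1$. The distance functions $d_0,d_1$ to these components are concave on it; see \cite{GS}. Their sum attains its minimum at an interior point, so it is constant. Hence $d_0$ is affine, and near $F_0$ its gradient is parallel on the regular part of the quotient. Planes containing this gradient are then flat.

O'Neill's formula gives $A_\xi\nabla d_0=0$ for all horizontal vectors $\xi$, where $A$ is the integrability tensor of the submersion. So $\nabla_\xi\nabla d_0=0$ in $M^8$. On vertical vectors the Hessian of $d_0$ is positive definite close to $F_0$, since the orbits are the normal spheres. For small $\epsilon$, the hypersurface $d_0^{-1}(\epsilon)\cong M^7$ thus has semidefinite second fundamental form. By the Gauss equation it carries an invariant metric of non-negative curvature, a contradiction.
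\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
For E1--E3, the manifold $M=G\times_{G_0\times G_1}\hat M$ fibres over the torus $G/\operatorname{im}\phi$. As $M$ is simply connected, $\phi$ is onto and its kernel is connected. This kernel is central, so $M$ is a torus quotient of $\hat M$. In all cases, then, we have written $M=(N\times Z)/A$, with $N$ and $A$ as stated and $Z$ one of $Z(C)$, $Z(C')$, $Z(F_1)$.

By Theorem~\ref{FG}, the chamber of $Z$ is a product of intervals and of the chamber of $Y_0$. The latter fibres over $B$ with contractible fibres, so $B$ is simply connected. By (C1), two faces of the same colour are the two ends of one interval.

In $Y_0$, replace each irreducible summand of $\RR^{k_j}$ by the representation $V_a$ of its faces. Replace each interval with colours $a\neq b$ by $\Sph(V_a\oplus V_b)$, and each interval with one colour $a$ by $\Sph(V_a\oplus\RR)$. Add a factor $\Sph(V_a)$ for each unused colour. The result is a fibre product $Y$ of sphere bundles over $B$ with the same marked chamber as $Z$. Hence $Z\cong Y$.
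\end{proof}

\begin{proof}[Proof of the Corollary]
The manifold $M$ fibres over $B$, and $G$ preserves the fibres. The chamber contains a cross section of this bundle, so the fibres are simply connected. If $\dim B\geq4$, they are $\Sph^2$ or $\Sph^3$. In dimension six this means that $C=B$ or $C=B\times[0,1]$, so $M=\Sph^2\times B$ with $B$ non-negatively curved.

If $\dim B\leq3$, then $B$ is a point, $\Sph^2$ or $\Sph^3$. Vector bundles over $\Sph^3$ are trivial, and those over $\Sph^2$ are associated with the Hopf fibration. After enlarging $A$ by a circle if necessary, $Y$ is a product of spheres.

It remains to identify $N$ when $\dim M=6$. If it is not a point, the action belongs to E1 or E2, with $\dim T\leq1$ and $J_0$ affine. In E1, type $\tilde A_1$ gives the linear action on $N=\Sph^4$. Type $\tilde A_2$ would give $M=\Wu\times\Sph^1$, which is not simply connected. In E2, type $\tilde C_2$ gives $\SO(5)/\SO(3)\SO(2)$, by Example~\ref{models}(4). Type $\tilde A_1$ with $T$ trivial gives $N=\CP^2=\Sph^5/S^1$.

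Finally, in type $\tilde A_1$ with $T$ a circle, $C$ is a rectangle with sides $O$, $TH$, $DH$, $TH$. Conditions (b) and (a) give $\tau^2=1$ and $DH\cap T=1$. Hence $DH=X_\rho$, where $\rho(s)=s^b$ and $\tau=(-1)^b$. Apply Lemma~\ref{change} to the action of $S^3\times S^1\times S^1$ on $\Sph(\CC^3)\times\Sph^2$, with $\phi(q,s,t)=(q,s^bt)$. It shows that $M=(\Sph^5\times\Sph^2)/S^1$, with a linear action.
\end{proof}

\end{document}
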